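\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathfrak M}
\newcommand{\PP}{\mathcal P}
\newcommand{\diam}{\operatorname{\sf diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
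\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Kobayashi pseudometric on hyperk\"ahler\\[2mm]
manifolds without ergodic theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kamenova, Lu and Verbitsky showed that the SYZ conjecture forces the
Kobayashi pseudometric of a hyperk\"ahler manifold with $b_2\geq 13$ to be
zero. We give a short proof, valid for $b_2\geq 9$ and for all known
deformation types, whatever the Picard rank. Fibers of two Lagrangian
fibrations meet for topological reasons, even if the fibrations are
holomorphic for different complex structures. Combined with the
Arzel\`a--Ascoli theorem and a way of carrying disks along degenerate twistor
lines, this settles every manifold with a rational isotropic $(1,1)$-class.
The general case follows by the pigeonhole principle, which takes the place
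of Ratner's theorem.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Among the pseudometrics on a complex manifold $M$ for which all holomorphic
maps from the Poincar\'e disk are $1$-Lipschitz there is a largest one, the
Kobayashi pseudometric $d_M$. A conjecture of Kobayashi \cite{Ko1} predicts
that $d_M=0$ for Calabi--Yau manifolds. Kamenova, Lu and Verbitsky obtained
this for simple hyperk\"ahler manifolds with $b_2\geq 13$ whose deformations
satisfy the SYZ conjecture (Theorem 1.2 in the corrected version of
\cite{KLV}). Kamenova and Lehn \cite{KL} lowered the bound to $b_2\geq 7$.

These proofs have two parts. The first gives vanishing for some manifolds
with Lagrangian fibrations. In \cite{KLV} one constructs a deformation
carrying two fibrations, using results of Amerik and Verbitsky on K\"ahler
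cones and automorphisms. In \cite{KL} one fibration is shown to suffice, by
means of contractions to singular symplectic varieties, cycle spaces and
Campana's theorem on almost holomorphic maps. Today one can also combine
\cite[Theorem 3.2]{BKLV}, which uses N\'eron models, with recent preprints
showing that the base is a projective space \cite{O1} and that there are no
multiple fibers in codimension one \cite{KV}. The second part spreads the
vanishing over the deformation class. It rests on Verbitsky's description of
the closures of monodromy orbits \cite{V2}, and so on Ratner's theorem.

We keep the division into two parts and replace both. The orbit statement
that is needed is proved by hand in Subsection \ref{orbits}. In Subsection
\ref{twist} we show that degenerate twistor deformations do not change the
Kobayashi pseudometric. Two such deformations in succession lead from one
fibered manifold to infinitely many nearby ones, all with the same Kobayashi
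diameter but fibered in different directions. By compactness, two of them
have almost the same pseudometric. Since their fibers intersect, the diameter
is almost zero (Subsection \ref{vanishing}). No manifold with two fibrations
has to be found, and singularities of the base and multiple fibers play no
role.

The results are the following; the terms are defined below.

\begin{theorem}\label{main}
Let $M$ be a simple hyperk\"ahler manifold whose deformations satisfy the SYZ
conjecture. Assume that $b_2(M)\geq 9$ or, more generally, that $H^2(M,\Q)$
contains a totally isotropic subspace of dimension $3$. Then $d_M=0$.
\end{theorem}

\begin{pf} See the end of Subsection \ref{vanishing}. \end{pf}

\begin{theorem}\label{main2}
Let $M$ be a simple hyperk\"ahler manifold whose deformations satisfy the SYZ
conjecture. If $M$ has a non-zero rational $(1,1)$-class of square zero, then
$d_M=0$.
\end{theorem}

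\begin{pf} See Theorem \ref{one}. \end{pf}

\begin{remark}
The second cohomology of every known example contains three orthogonal
hyperbolic planes, so Theorem \ref{main} applies to all of them. Section
\ref{small} recovers the rest of the range $b_2\geq 7$, this time using
\cite{V2}. Proofs of the SYZ conjecture have appeared in the preprints
\cite{EM,O2}. We do not use them, and keep the hypothesis as in \cite{KLV}.
\end{remark}

\subsection{Periods and hyperk\"ahler geometry}

\begin{definition}
A {\bf simple hyperk\"ahler manifold} is a simply connected compact K\"ahler
manifold whose space of holomorphic $2$-forms is spanned by a symplectic
form.
\end{definition}

Fix such a manifold $M$, of dimension $2n$, and put $\Lambda=H^2(M,\Z)$. The
Beauville--Bogomolov--Fujiki form $q$ on $\Lambda$ has signature $(3,b_2-3)$
and satisfies $\int_M\alpha^{2n}=c\,q(\alpha,\alpha)^n$ with $c>0$
(\cite{Bea,F}). By an {\bf isotropic class} we always mean a non-zero
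$\ell\in\Lambda_\Q$ with $q(\ell,\ell)=0$. For two isotropic classes
$\ell,m$, take $\alpha=\ell+sm$ and compare the coefficients of $s^n$:
\begin{equation}\label{fujiki}
\binom{2n}{n}\int_M \ell^n m^n=2^nc\,q(\ell,m)^n .
\end{equation}

Let $\MM$ be the connected component containing $M$ of the moduli space of
marked simple hyperk\"ahler manifolds. For $X\in\MM$ the marking identifies
$H^2(X,\Z)$ with $\Lambda$. We call any generator of $H^{2,0}(X)$ a
{\bf period} of $X$. Periods lie in
\[
\PP=\{\sigma\in\Lambda_\C \mid q(\sigma,\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
\]

\begin{theorem}\label{torelli}
(Torelli theorems; \cite{Bea,H1,V1}, see also \cite{Mar1})
\begin{itemize}
\item[(i)] The period map identifies the base of the Kuranishi family of any
$X\in\MM$ with an open subset of $\PP/\C^*$.
\item[(ii)] Every $\sigma\in\PP$ is a period of some $X\in\MM$, and any two
such $X$ are bimeromorphic.
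\item[(iii)] The {\bf monodromy group} $\Gamma\subset O(\Lambda)$, formed by
the changes of marking which preserve $\MM$, has finite index.
\end{itemize}
\end{theorem}

\subsection{The Kobayashi diameter}

Let $(\DD,\rho)$ be the Poincar\'e disk. We use the following standard facts
from \cite{Ko2}. The pseudometric $d_X$ is continuous, is not increased by
holomorphic maps, and is zero on a complex torus. If $Z$ is an analytic
subset of codimension at least $2$ in a manifold $X$, then
$d_{X\setminus Z}$ is the restriction of $d_X$
(\cite[Theorem 3.2.19]{Ko2}).

Bimeromorphic hyperk\"ahler manifolds are isomorphic away from subsets of
codimension at least $2$ (\cite[4.4]{H1}), so their Kobayashi diameters
agree. By Theorem \ref{torelli} (ii) the next definition makes sense.

\begin{definition}
For $\sigma\in\PP$, let $D(\sigma)$ be the diameter of $(X,d_X)$, where
$X\in\MM$ is any manifold with period $\sigma$.
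\end{definition}

The function $D$ is invariant under $\Gamma$ and under $\C^*$.

\subsection{Compactness and upper semi-continuity}

Let $\mathcal X\to T$ be the Kuranishi family of $X=X_0\in\MM$ over a small
polydisk. Fix a smooth trivialization $\mathcal X\cong X\times T$. The
Kobayashi pseudometrics $d_t$ of the fibers $X_t$ then become functions on
$X\times X$. The inequality in the next lemma is known (\cite{Zai},
\cite{KLV}), and we prove it from Siu's theorem as \cite{KLV} does.

\begin{lemma}\label{compact}
Any sequence $t_k\to0$ has a subsequence along which $d_{t_k}$ converges
uniformly. The limit $d_\infty$ satisfies $d_\infty\leq d_0$.
\end{lemma}

\begin{pf}
After shrinking $T$, choose finitely many holomorphic charts
$(\text{ball})\times T$ of $\mathcal X$ over $T$ such that the balls of half
the radius still cover each fiber. In a chart, $d_t$ is at most the Kobayashi
distance of the ball. Hence for small $t$ all $d_t$ are bounded by one
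Riemannian distance on $X$. By the triangle inequality they are
equicontinuous, and the Arzel\`a--Ascoli theorem applies.

Let $f:\DD\to X_0$ be holomorphic and let $r<1$. The graph of $f$ is a closed
Stein submanifold of $\DD\times\mathcal X$, so it has a Stein neighbourhood
\cite{Siu}. There the coordinate vector fields of $T$ lift to holomorphic
vector fields, by Cartan's Theorem B. For small $t$ their flows move
$f|_{r\DD}$ to holomorphic maps $f_t:r\DD\to X_t$ which tend to $f$ as
$t\to0$. For $a,b\in r\DD$ we get
\[
d_\infty(f(a),f(b))=\lim d_{t_k}(f_{t_k}(a),f_{t_k}(b))\leq\rho(a/r,b/r).
\]
Letting $r\to1$, we see that $f$ is $1$-Lipschitz for the pseudometric
$d_\infty$. Thus $d_\infty\leq d_0$.
\end{pf}

Together with Theorem \ref{torelli} (i), this gives:

\begin{corollary}\label{usc}
The function $D$ is upper semi-continuous. In particular,
$D(\sigma)\leq D(\sigma')$ for every $\sigma'\in\PP$ in the closure of
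$\C^*\cdot\Gamma\sigma$. \hfill$\blacksquare$
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of the Kobayashi pseudometric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Monodromy orbits and isotropic classes}\label{orbits}

We do not need the closure of an orbit, only one point in it. That point
exists because three complex numbers have arbitrarily small non-trivial
integer combinations.

\begin{proposition}\label{orbit}
Assume that $\Lambda_\Q$ contains a totally isotropic subspace of dimension
$3$. Then for every $\sigma\in\PP$ the closure of $\C^*\cdot\Gamma\sigma$ in
$\PP$ contains a point orthogonal to an isotropic class.
\end{proposition}

\begin{pf}
Choose $e_i,f_i\in\Lambda_\Q$, $i=1,2,3$, with $q(e_i,e_j)=q(f_i,f_j)=0$ and
$q(e_i,f_j)=\delta_{ij}$. Their orthogonal complement in $\Lambda_\Q$ is
negative definite; let $E$ be an even lattice of full rank in it. Let $G$ be
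the isometry group of the lattice
$\Lambda'=E\oplus\bigoplus_i(\Z e_i\oplus\Z f_i)$. By Theorem \ref{torelli}
(iii), $\Gamma\cap G$ has finite index in $G$. So any sequence in $G$ has a
subsequence of the form $g\gamma_k$ with $\gamma_k\in\Gamma$. As $g$ permutes
the isotropic classes, it suffices to prove the statement for $G$.

The group $G$ contains $GL(3,\Z)$, acting on the $e_i$ and dually on the
$f_i$. For $a\in\Lambda'$ orthogonal to $e_j$ it also contains Eichler's
transvection \cite{E}
\[
T_{j,a}(x)=x+q(x,e_j)\,a-\bigl(q(x,a)+\tfrac12q(a,a)q(x,e_j)\bigr)e_j .
\]

Put $z_i=q(\sigma,e_i)$. These numbers span $\C$ over $\R$, because $q$ is
positive definite on $\langle\Re\sigma,\Im\sigma\rangle$ and negative
semidefinite on $\langle e_1,e_2,e_3\rangle^\perp$. If they satisfy a
non-trivial integer relation, then $\sigma$ itself is orthogonal to an
isotropic class. So assume that they generate a group $H\subset\C$ of rank
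$3$, and put $R=\max|z_i|$.

Fix a small $\epsilon>0$. We move $\sigma$ by elements of $G$ and by complex
numbers of modulus one, keeping the same notation, until $|z_1|<\epsilon$ and
$\sigma$ is bounded independently of $\epsilon$. These moves preserve
$q(\sigma,\bar\sigma)$. Hence a limit point for $\epsilon\to0$ lies in $\PP$,
and it is orthogonal to $e_1$, as required.

\smallskip
{\bf Step 1.} Since $H$ is not discrete, it has a primitive element of
modulus less than $\epsilon$. Using $GL(3,\Z)$ and a rotation, arrange that
$z_1$ is real and $0<z_1<\epsilon$. The group $\Im H$ is generated by
$\Im z_2$ and $\Im z_3$. It contains a non-zero number of modulus at most
$R$, coming from one of the original generators. Write this number as
$k\Im z_2+l\Im z_3$, divide $(k,l)$ by its greatest common divisor, and use
$GL(2,\Z)$ to make $kz_2+lz_3$ the new $z_2$. Now $0<|\Im z_2|\leq R$. Adding
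a multiple of $z_2$ to $z_3$, and then multiples of $z_1$ to both, we obtain
\[
1\leq\Im z_3\leq1+R,\qquad |\Re z_2-1|<\epsilon,\qquad|\Re z_3|<\epsilon .
\]
For small $\epsilon$, the pair $(z_2,z_3)$ thus lies in a fixed compact set
of $\R$-bases of $\C$. The remaining moves do not change the $z_i$.

\smallskip
{\bf Step 2.} Let $F=E\oplus\Z e_1$, and write
\[
\sigma=z_1f_1+z_2f_2+z_3f_3+w+u_2e_2+u_3e_3,\qquad w\in F\otimes\C .
\]
We have $w=z_2a_2+z_3a_3$ with $a_2,a_3\in F\otimes\R$. For $a\in F$ and
$j=2,3$, the transvection $T_{j,a}$ adds $z_ja$ to $w$. So we can reduce
$a_2$ and $a_3$ modulo $F$, which makes $w$ bounded.

\smallskip
{\bf Step 3.} Since $q(\sigma,\sigma)$ and $q(\sigma,\bar\sigma)$ are fixed,
the numbers $u_2z_2+u_3z_3$ and $\Re(u_2\bar z_2+u_3\bar z_3)$ are now
bounded. Write
\[
(u_2,u_3)=s\,(-z_3,z_2)+s'(\bar z_2,\bar z_3),\qquad s,s'\in\C .
\]
The first number is $s'(|z_2|^2+|z_3|^2)$, so $s'$ is bounded. The second is
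$-2\Im s\cdot\Im(z_2\bar z_3)$ plus a bounded term, so $\Im s$ is bounded.
Finally, for $k\in\Z$ the transvection $T_{2,ke_3}$ replaces $s$ by $s+k$ and
changes nothing else. This makes $\Re s$, and hence $\sigma$, bounded.
\end{pf}

\subsection{Lagrangian fibrations}

\begin{definition}
A line bundle is {\bf nef} if its class is a limit of K\"ahler classes. A
manifold $X\in\MM$ {\bf satisfies the SYZ conjecture} if every nef line
bundle on $X$ with isotropic first Chern class is semiample.
\end{definition}

From now on we assume this for all $X\in\MM$. A suitable power of such a
bundle defines a map $\pi:X\to\C P^N$ with connected fibers and normal image
$B$, where $0<\dim B<2n$. If $c_1(\pi^*\mathcal O(1))$ is proportional to
$\ell$, we call $\pi$ a {\bf Lagrangian fibration of class $\ell$}.

\begin{theorem}\label{matsushita}
(Matsushita \cite{Mat1,Mat2}; the K\"ahler case is recorded in
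\cite[Theorem 2.10]{KL}) The base $B$ and all fibers of $\pi$ have dimension
$n$, and the general fiber is a Lagrangian complex torus.
\end{theorem}

Cutting $B$ by $n$ general hyperplanes shows that the general fiber is
Poincar\'e dual to a non-zero multiple of $\ell^n$.

\begin{lemma}\label{fibers}
If $\pi(x)=\pi(y)$, then $d_X(x,y)=0$.
\end{lemma}

\begin{pf}
The map $X\to B$ is equidimensional with normal base, hence open. So any
neighbourhoods of $x$ and $y$ meet a common general fiber. This fiber is a
torus, and $d_X$ is continuous.
\end{pf}

Note that if $\sigma\in\PP$ is orthogonal to an isotropic class $\ell$, then
the whole line $\sigma+\C\ell$ lies in $\PP$.

\begin{lemma}\label{generic}
Let $\sigma\in\PP$ be orthogonal to an isotropic class $\ell$. For all but
countably many $t\in\C$, every $X\in\MM$ with period $\sigma+t\ell$ has a
Lagrangian fibration of class $\ell$.
\end{lemma}

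\begin{pf}
Each $v\in\Lambda_\Q$ with $q(v,\ell)\neq0$ is orthogonal to $\sigma+t\ell$
for just one $t$. Discard these values. Integration over a curve $C\subset X$
has the form $q(v,\cdot)$ with $v\in\Lambda_\Q$, and it kills the period.
Hence $\int_C\ell=0$. One of $\pm\ell$ lies in the closure of the positive
cone. By Huybrechts' criterion \cite[Section 3]{H2}, a class in this closure
which is non-negative on all rational curves is nef. Now apply the SYZ
hypothesis.
\end{pf}

\subsection{Kobayashi pseudometric and degenerate twistor lines}\label{twist}

Let $\pi:X\to\C P^N$ be a Lagrangian fibration, $I$ the complex structure of
$X$, and $\Omega$ a holomorphic symplectic form. Let
$\eta=\sqrt{-1}\,\partial\bar\partial\log\|w\|^2$ be the Fubini--Study form,
written in homogeneous coordinates $w$.

\begin{theorem}\label{degenerate}
Let $t\in\C$.
\begin{itemize}
\item[(i)] (\cite{V3}) There is a unique complex structure $I_t$ on $X$ for
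which $\Omega_t=\Omega+t\pi^*\eta$ is holomorphically symplectic; its
$(0,1)$-vectors form the kernel of $\Omega_t$. The $I_t$ form a holomorphic
family, and $\pi$ is holomorphic for each of them.
\item[(ii)] (\cite[Theorem 1.1]{SV}) The manifold $(X,I_t)$ is K\"ahler.
\end{itemize}
\end{theorem}

This family is the {\bf degenerate twistor deformation} of $X$. The Appendix
shows how to do without (ii). The vertical flows in the next proof are those
which present $(X,I_t)$ as a Tate--Shafarevich twist of $X$
(\cite{Mar2,AR}). The additional point is to let the affine chart of $\C P^N$
move along a disk.

\begin{proposition}\label{invariance}
The Kobayashi pseudometrics of $(X,I)$ and $(X,I_t)$ are equal.
\end{proposition}

\begin{pf}
For a smooth $(1,0)$-form $\alpha$ on an open set $U\subset\C P^N$, let
$v_\alpha$ be the real vector field on $\pi^{-1}(U)$ with
$\iota_{v_\alpha}\Omega=\pi^*\alpha$. The general fibers are Lagrangian, so
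$d\pi(v_\alpha)=0$ on them, and by continuity everywhere. The flow of
$v_\alpha$ therefore preserves all fibers, and is complete. Also
$L_{v_\alpha}\Omega=\pi^*d\alpha$, so the time-one map pulls $\Omega$ back to
$\Omega+\pi^*d\alpha$. Any two of these flows commute, since
\[
\iota_{[v_\alpha,v_\beta]}\Omega
=L_{v_\alpha}\pi^*\beta-\iota_{v_\beta}\pi^*d\alpha=0 .
\]

For a non-zero linear form $\lambda$ on $\C^{N+1}$, consider on the chart
$U_\lambda=\{\lambda\neq0\}$ the form
\[
\alpha_\lambda=-t\sqrt{-1}\,\partial\log\frac{|\lambda(w)|^2}{\|w\|^2},
\qquad d\alpha_\lambda=-t\eta .
\]
The time-one map $\Phi_\lambda$ of $v_{\alpha_\lambda}$ satisfies
$\Phi_\lambda^*\Omega_t=\Omega$. So it is holomorphic from
$(\pi^{-1}U_\lambda,I)$ to $(\pi^{-1}U_\lambda,I_t)$. Moreover,
$\Phi_\lambda(x)$ is holomorphic in $(\lambda,x)$ jointly. Indeed, fix $\mu$.
Over $U_\lambda\cap U_\mu$ we have $\Phi_\lambda=\Phi_\mu\circ\Psi_\lambda$,
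where $\Psi_\lambda$ is the time-one map for the form
$\alpha_\lambda-\alpha_\mu=-t\sqrt{-1}\,d\log(\lambda/\mu)$. This form is
holomorphic and depends holomorphically on $\lambda$. The same then holds,
with respect to $I$, for its vector field and for $\Psi_\lambda$.

Now let $f:\DD\to(X,I)$ be holomorphic. Write $\pi\circ f=[g_0:\dots:g_N]$
with holomorphic functions $g_i$ having no common zero. Since $\DD$ is Stein,
there are holomorphic functions $\lambda_i$ with $\sum\lambda_ig_i=1$. View
them as a linear form $\lambda(z)$ depending on $z\in\DD$. Then
\[
\tilde f(z)=\Phi_{\lambda(z)}(f(z))
\]
is a holomorphic map $\DD\to(X,I_t)$ with $\pi\circ\tilde f=\pi\circ f$. By
Lemma \ref{fibers}, applied to $(X,I_t)$,
\[
d_{I_t}(f(a),f(b))=d_{I_t}(\tilde f(a),\tilde f(b))\leq\rho(a,b).
\]
Hence $d_{I_t}\leq d_I$. Deforming $(X,I_t)$ with parameter $-t$ gives the
opposite inequality.
\end{pf}

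\begin{corollary}\label{line}
If $\sigma\in\PP$ is orthogonal to an isotropic class $\ell$, then $D$ is
constant on $\sigma+\C\ell$.
\end{corollary}

\begin{pf}
By Lemma \ref{generic}, some point of the line is the period $[\Omega]$ of a
manifold with a Lagrangian fibration of class $\ell$. Its degenerate twistor
deformations lie in $\MM$, and their periods $[\Omega_t]$ fill the line.
Apply Proposition \ref{invariance}.
\end{pf}

\subsection{Fibrations in nearby complex structures}\label{vanishing}

For $s=t$ the next lemma is the observation of \cite{KLV}, credited there to
Voisin, that two Lagrangian fibrations force vanishing. We use it for
$s\neq t$. Kobayashi pseudometrics of different complex structures are also
compared in \cite{BKLV}, in the ergodic case.

\begin{lemma}\label{two}
Let two members $X_s,X_t$ of a Kuranishi family have Lagrangian fibrations of
classes $m,m'$ with $q(m,m')\neq0$. Then
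\[
\diam(X_s,d_s)\leq\sup_{X\times X}|d_s-d_t| .
\]
\end{lemma}

\begin{pf}
Let $F,F'$ be general fibers of the two fibrations, seen in the smooth
manifold $X$. Their intersection number is non-zero by \eqref{fujiki}, so
there is a point $z\in F\cap F'$. For $x\in F$ and $y\in F'$ we have
$d_s(x,z)=0$ and $d_t(z,y)=0$. Therefore
\[
d_s(x,y)\leq d_s(z,y)=d_s(z,y)-d_t(z,y).
\]
Such pairs $(x,y)$ are dense in $X\times X$.
\end{pf}

\begin{theorem}\label{one}
If $\sigma\in\PP$ is orthogonal to an isotropic class $\ell$, then
$D(\sigma)=0$.
\end{theorem}

\begin{pf}
Choose an isotropic class $m$ with $q(\ell,m)=1$. By Corollary \ref{line} we
may replace $\sigma$ with $\sigma-q(\sigma,m)\ell$, and so assume that
$q(\sigma,m)=0$. Choose $a\in\Lambda_\Q$ orthogonal to $\ell$ and $m$ with
$q(a,a)\neq0$. For $k\geq1$ put
\[
m_k=m+\frac ak-\frac{q(a,a)}{2k^2}\,\ell .
\]
Then $m_k\to m$ and
\[
q(m_k,\ell)=1,\qquad
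q(m_j,m_k)=-\frac{q(a,a)}2\Bigl(\frac1j-\frac1k\Bigr)^2 .
\]
So the $m_k$ are isotropic classes, no two of which are orthogonal.

The point $\sigma_k=\sigma-q(\sigma,m_k)\ell$ is orthogonal to $m_k$ and
tends to $\sigma$. By Lemma \ref{generic} there are numbers $c_k\to0$ such
that every manifold in $\MM$ with period $\tau_k=\sigma_k+c_km_k$ has a
Lagrangian fibration of class $m_k$. Corollary \ref{line}, applied to $\ell$
and then to $m_k$, gives
\[
D(\sigma)=D(\sigma_k)=D(\tau_k).
\]

Take $X\in\MM$ with period $\sigma$. Since $\tau_k\to\sigma$, for large $k$
the point $\tau_k$ is a period of a member $X_{t_k}$ of the Kuranishi family
of $X$, with $t_k\to0$. By Lemma \ref{two},
\[
D(\sigma)=D(\tau_k)\leq\sup|d_{t_k}-d_{t_j}|\qquad\text{for all large }j\neq k .
\]
By Lemma \ref{compact}, a subsequence of $(d_{t_k})$ converges uniformly. So
the right-hand side takes arbitrarily small values.
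\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
By Meyer's theorem, a non-degenerate indefinite rational quadratic form of
rank at least $5$ represents zero (\cite[Chapter IV]{Se}). If $b_2\geq9$,
this lets us split off a hyperbolic plane from $\Lambda_\Q$ three times, the
successive signatures being $(3,b_2-3)$, $(2,b_2-4)$ and $(1,b_2-5)$. So in
either case $\Lambda_\Q$ contains a totally isotropic subspace of dimension
$3$.

Let $\sigma$ be a period of $M$. Proposition \ref{orbit} gives a point
$\sigma'$ in the closure of $\C^*\cdot\Gamma\sigma$ which is orthogonal to an
isotropic class. By Corollary \ref{usc} and Theorem \ref{one},
$D(\sigma)\leq D(\sigma')=0$. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing for smaller Betti numbers}\label{small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is not needed for Theorem \ref{main}. It records what Theorem
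\ref{one} gives when Ratner's theorem is allowed. Let $\sigma$ be a period of
$M$, and let $W$ be the space of rational vectors in the plane
$\langle\Re\sigma,\Im\sigma\rangle$.

\begin{theorem}\label{ratner}
Assume that the deformations of $M$ satisfy the SYZ conjecture, that
$b_2\geq5$, and that $W^\perp$ contains an isotropic class. Then $d_M=0$. The
last condition holds if $b_2\geq5+\dim W$; in particular it holds if
$b_2\geq7$, or if $b_2=6$ and the Picard rank is not maximal.
\end{theorem}

\begin{pf}
Let $\ell\in W^\perp$ be isotropic. If $\dim W=2$, Theorem \ref{one} applies
to $\sigma$. Otherwise identify $\PP/\C^*$ with the set of oriented positive
planes in $\Lambda_\R$. By \cite{V2}, as corrected in its erratum, the
closure of the orbit of $\sigma$ contains every such plane containing $W$.
Since $\ell^\perp/\ell$ has signature $(2,b_2-4)$, one of these planes is
orthogonal to $\ell$. Apply Corollary \ref{usc} and Theorem \ref{one}. The
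last assertion is Meyer's theorem for $W^\perp$.
\end{pf}

\begin{remark}
Theorem 1.1 of \cite{KLV} assumes a deformation with two Lagrangian
fibrations in place of a bound on $b_2$, and its proof carries the vanishing
to complex structures with dense orbit. That conclusion follows directly from
Corollary \ref{usc} and Theorem \ref{one}, since a single fibration already
provides an isotropic class. The wording of that theorem also allows the case
where $b_2\in\{5,6\}$, $W\neq0$ and $W^\perp$ has no isotropic class. These
orbits are not dense. The argument of \cite{KLV} does not reach them, and
neither does ours.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix on small twistor deformations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{degenerate} (ii) is quoted from a preprint, and serves only to
prove Corollary \ref{line}. For small $t$ it is the Kodaira--Spencer
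stability theorem. Here is an alternative proof of Corollary \ref{line} for
$b_2\geq6$ which needs only small $t$.

It uses the published description of K\"ahler cones in \cite{Mar1,AV1,AV2}.
There are a constant $C$ and a set of classes $z\in\Lambda$ with
$-C\leq q(z,z)<0$ having the following property. For $X\in\MM$, the
hyperplanes $z^\perp$ with $z$ of type $(1,1)$ cut the positive cone of $X$
into chambers, and each chamber is the K\"ahler cone of a manifold in $\MM$
with the same period. (The bound $C$ is obtained in \cite{AV2} by homogeneous
dynamics.)

Let $X$ have period $\sigma$ orthogonal to $\ell$. Scale $\ell$ so that it is
integral and lies in the closure of the positive cone. Take a K\"ahler class
$h$ with $q(h,\ell)=1$ and write $h=a\ell+\ell'$, where $a=q(h,h)/2>0$, so
that $q(\ell',\ell')=0$. Suppose that a wall $z^\perp$ meets the segment
$[h,\ell)$. Up to the sign of $z$, this means $q(z,h)>0>q(z,\ell)$. Write
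$z=x\ell+y\ell'+w$, with $w$ in the negative definite complement of
$\langle\ell,\ell'\rangle$ in $H^{1,1}(X,\R)$. Then
\[
y\leq-1,\qquad x>a|y|,\qquad 2x|y|+|q(w,w)|\leq C .
\]
So $z$ lies in a bounded set, and only finitely many walls meet the segment.
Hence $\ell$ lies in the closure of a chamber, that is, it is nef on some
manifold in $\MM$ with period $\sigma$. By the SYZ hypothesis and Proposition
\ref{invariance}, $D(\sigma+t\ell)=D(\sigma)$ for small $t$. This holds at
every point of the line $\sigma+\C\ell$, so $D$ is constant on it.

\end{document}
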